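\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathscr C}
\newcommand{\GG}{\mathscr G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_\infty}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\Lim}{Lim}

\title{A Short Proof of the Existence of Invariant Probability\\ Measures for Stochastic Delay Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

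\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of van den Bosch, van Gaans and Verduyn Lunel states that a stochastic delay equation driven by an integrable L\'evy process has an invariant probability measure if all solutions are global and the segments of one of them are bounded in probability. We give a short, self-contained proof, which treats Brownian and L\'evy noise together and needs no moment condition. The key observation is that, with high probability, a solution segment is a continuous function of time and of the current value of the noise, and that this function lies in a fixed compact set. Tightness is then immediate, and the theorems of Dini and Daniell--Stone produce the invariant measure. The proof does not use the eventual Feller property in the Skorokhod topology, which we show can fail under the hypotheses of the theorem.
\end{abstract}

\section{Introduction}

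The aim of this paper is to give a simple proof of the main results of \cite{BGV}, on invariant measures and stationary solutions for the delay equation
\begin{equation}\label{eq:main}
\left\{\begin{array}{rcll}
\mathrm dX(t)&=&a(X_t)\dd t+b(X_{t-})\dd M(t),&\quad t\geq0,\\
X(u)&=&\Phi(u),&\quad u\in[-\tau,0].
\end{array}\right.
\end{equation}
Here $M$ is a L\'evy process, $X_t(\theta)=X(t+\theta)$, $\theta\in[-\tau,0]$, is the solution segment, and $a,b$ are proper functionals that are locally Lipschitz for the supremum norm; see \S\ref{sec:setting}. The state space is the space $D[-\tau,0]$ of c\`adl\`ag functions or, for continuous noise, $C[-\tau,0]$.

Consider the following two conditions on a global solution $X$:
\begin{enumerate}
\item[(A)] the family $(\norm{X_t})_{t\geq0}$ is bounded in probability, that is,
\[
\lim_{R\to\infty}\,\sup_{t\geq0}\PP(\norm{X_t}>R)=0;
\]
\item[(B)] $b$ is bounded, $(X(t))_{t\geq0}$ is bounded in probability, and so is at least one of the families
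\[
\Big(\sup_{u\in[t-\tau,t]}a(X_u)^+\Big)_{t\geq\tau},\qquad
\Big(\sup_{u\in[t-\tau,t]}a(X_u)^-\Big)_{t\geq\tau}.
\]
\end{enumerate}
Our main result, Theorem \ref{thm:main}, says that either condition makes $(X_t)_{t\geq\tau}$ tight and, if all solutions are global, gives an invariant measure. Case (A) contains Theorems 4.3 and 4.8 of \cite{BGV}. Case (B) contains Theorem 4.7 there, which assumes the bound for $|a|$, together with Corollaries 4.5 and 4.11. Unlike \cite{BGV}, we do not require $M$ to be integrable. For applications to the Mackey--Glass and Wright equations, see \cite{MG,Wright}.

The proof in \cite{BGV} follows Rei\ss, Riedle and van Gaans \cite{RRG}, who treated a linear drift and general L\'evy noise; for Brownian noise the subject goes back to It\^o and Nisio \cite{IN}. That proof has two halves. The first is tightness, obtained from Kolmogorov's criterion for Brownian noise and from the criteria \cite[Thms.~VI.4.13 and VI.4.18]{JS} for L\'evy noise, the latter by way of semimartingale characteristics. The second is the Krylov--Bogoliubov method \cite{KB}, based on Prokhorov's theorem and the eventual Feller property in the Skorokhod topology. Aldous' criterion \cite{Aldous} could shorten the first half, but it does not help with the second. Indeed, the Feller property is proved in \cite[\S3]{RRG} under a Skorokhod continuity assumption, and it can fail for the coefficients allowed in \cite{BGV}; see Appendix \ref{app:example}.

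We derive both tightness and existence from one estimate: on short intervals, a stochastic integral with integrand bounded by $1$ moves hardly more than its integrator does. It follows that, with high probability,
\begin{equation}\label{eq:idea}
X(t+\theta)=g\big(\theta,\,M(t+\theta)-M(t-\tau)\big),\qquad\theta\in[-\tau,0],
\end{equation}
for some $g$ in a compact set $\GG$ of continuous functions of two real variables. Neither $\GG$ nor the law of the noise in \eqref{eq:idea} depends on $t$, so the segments are tight. Dini's theorem on $\GG$ then lets us average over time with test functions that are continuous for the \emph{supremum norm} only. For such functions the Feller property is an ordinary Gr\"onwall estimate.

Several ingredients are borrowed. The idea of handling coefficients that are continuous only in the uniform topology by keeping track of the driving path is due to Pellaumail \cite{Pel} and Jacod and M\'emin \cite{JM}, in their work on weak solutions. Banach limits of time averages are a known tool, see for instance \cite[\S3]{BCR}, and combining the theorems of Dini and Daniell--Stone is a classical route to Prokhorov's theorem. The use of Euler's scheme in \S\ref{sec:setting} is a standard device, and \S\ref{sec:bounded} adapts \cite[Prop.~3.5]{BGV}. Our contribution is the representation \eqref{eq:idea} and the proof built on it. No result of \cite{BGV} or \cite{RRG} is used.

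\paragraph{Organisation} In \S\ref{sec:setting} we fix the setting and prove the Markov property and continuous dependence on the initial segment. In \S\ref{sec:bounded} we reduce (B) to (A), and in \S\ref{sec:invariant} we state and prove the main theorem. Appendix \ref{app:tools} lists the textbook facts we need, and Appendix \ref{app:example} contains the counterexample.

\section{SDEs with finite time delay and their transition operators}\label{sec:setting}

Let $\tau>0$ and $E\in\{C,D\}$. We give $C[-\tau,0]$ the uniform topology and $D[-\tau,0]$ the Skorokhod topology. The words Borel, closed, compact and tight refer to these topologies, while \emph{norm continuous} refers to $\norm{\cdot}$. We work on a filtered probability space satisfying the usual conditions. The process $M$ is an arbitrary real L\'evy process with respect to the filtration $(\mathcal F_t)_{t\geq0}$, assumed continuous if $E=C$.

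The functionals $a,b:E[-\tau,0]\to\R$ are Borel\footnote{Measurability is tacit in \cite{BGV}; without it $a(X_t)$ need not be a random variable. Universal measurability would serve equally well, if it is also used in the definition of $\CC$ below. For $E=C$, measurability and properness are automatic.} and Lipschitz for $\norm{\cdot}$ on every norm ball. They are also \emph{proper}, meaning that $t\mapsto a(\psi_t)$ and $t\mapsto b(\psi_t)$ are c\`adl\`ag for each $\psi\in E[-\tau,\infty)$. We denote the left limits of these two functions by $a(\psi_{t-})$ and $b(\psi_{t-})$. An \emph{initial process} is an $\mathcal F_0$-measurable random element $\Phi$ of $E[-\tau,0]$. A \emph{global solution} is an adapted process $X$ with paths in $E[-\tau,\infty)$ that satisfies \eqref{eq:main} in integrated form.

For $s>0$, let $\kappa(s)=\kappa_n(s)$ be the largest multiple of $1/n$ strictly below $s$. The Euler approximation $Y=Y^{n,\Phi}$ is defined by $Y_0=\Phi$ and
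\begin{equation}\label{eq:euler}
Y(t)=\Phi(0)+\int_0^ta(Y_{\kappa(s)})\dd s+\int_0^tb(Y_{\kappa(s)})\dd M(s),\qquad t\geq0.
\end{equation}
This is an explicit recursion, so $Y^{n,\Phi}$ is a fixed measurable function of $\Phi$ and the path of $M$.

\begin{lemma}\label{lem:euler}
Let $X$ be a global solution with $X_0=\Phi$, and let $\psi_n\in E[-\tau,0]$ be deterministic with $\norm{\psi_n}\to0$. Then $\sup_{[-\tau,T]}|Y^{n,\Phi+\psi_n}-X|\to0$ in probability for every $T\geq0$.
\end{lemma}

\begin{proof}
Write $Y=Y^{n,\Phi+\psi_n}$ and $e(t)=1\wedge\sup_{[-\tau,t]}|Y-X|$. Fix $R>0$, let $J$ be the sum of the jumps of $M$ of absolute size greater than $R$, and put
\[
\rho=\inf\Big\{t\geq0:\sup_{[-\tau,t]}|X|>R\text{ or }J(t)\neq0\Big\},\qquad
\rho_n=\rho\wedge\inf\{t\geq0:e(t)=1\}.
\]
On $\{t<\rho\}$ we have $e(t)=e(t\wedge\rho_n)\leq\norm{\psi_n}+\sup_{[0,t]}|Z|$, where
\[
Z(t)=\int_0^{t\wedge\rho_n}\big(a(Y_{\kappa(s)})-a(X_{s-})\big)\dd s
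+\int_0^{t\wedge\rho_n}\big(b(Y_{\kappa(s)})-b(X_{s-})\big)\dd(M-J)(s).
\]
Let $L$ be a Lipschitz constant of $a$ and $b$ on the ball of radius $R+1$. For $0<s\leq\rho_n$ we have $\kappa(s)<\rho_n$, so both integrands are bounded in absolute value by $Le(s)+r_n(s)$, with
\[
r_n(s)=|a(X_{\kappa(s)})-a(X_{s-})|+|b(X_{\kappa(s)})-b(X_{s-})|.
\]
By \eqref{eq:doob}, the bounded function $u_n(t)=\EE[e(t)^2\mathbf 1_{\{t<\rho\}}]$ therefore satisfies
\[
u_n(t)\leq K\Big(\norm{\psi_n}^2+\EE\int_0^{T\wedge\rho}r_n(s)^2\dd s+\int_0^tu_n(s)\dd s\Big),\qquad t\leq T,
\]
with $K$ independent of $n$. The $r_n$ are bounded by a common constant on $(0,\rho]$ and tend to zero pointwise, by properness. Gr\"onwall's inequality gives $u_n(T)\to0$. Finally, $\PP(\rho\leq T)\to0$ as $R\to\infty$.
\end{proof}

Our space of test functions is
\[
\CC=\{f:E[-\tau,0]\to\R\ :\ f\text{ is bounded, Borel and norm continuous}\}.
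\]
It is a vector lattice that contains all bounded continuous functions on $E[-\tau,0]$. In particular, it generates the Borel $\sigma$-algebra and determines Borel probability measures.

\begin{proposition}\label{prop:markov}
Suppose every $\ph\in E[-\tau,0]$ is the initial segment of a global solution $X^\ph$. For $f\in\CC$ and $t\geq0$, put $P_tf(\ph)=\EE f(X^\ph_t)$. Then $P_tf\in\CC$, and every global solution $X$ satisfies
\begin{equation}\label{eq:markov}
\EE f(X_{s+t})=\EE\,P_tf(X_s),\qquad s\geq0.
\end{equation}
\end{proposition}

\begin{proof}
The functions $Q_n(\ph)=\EE f(Y^{n,\ph}_t)$ are Borel, and Lemma \ref{lem:euler} shows that
\begin{equation}\label{eq:cc}
Q_n(\ph+\psi_n)\to P_tf(\ph)\quad\text{whenever }\norm{\psi_n}\to0.
\end{equation}
In particular $Q_n\to P_tf$ pointwise, so $P_tf$ is Borel. If $\norm{\ph_k-\ph}\to0$, choose $n_1<n_2<\dots$ with $|Q_{n_k}(\ph_k)-P_tf(\ph_k)|\leq1/k$. Since $Q_{n_k}(\ph_k)\to P_tf(\ph)$ by \eqref{eq:cc}, we get $P_tf(\ph_k)\to P_tf(\ph)$. Hence $P_tf\in\CC$.

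The process $X(s+\cdot)$ solves \eqref{eq:main} with initial process $X_s$ and noise $M(s+\cdot)-M(s)$. This noise is independent of $X_s$ and has the law of $M$. Lemma \ref{lem:euler} and Fubini's theorem thus give $\EE f(X_{s+t})=\lim_n\EE\,Q_n(X_s)=\EE\,P_tf(X_s)$.
\end{proof}

\section{From bounded solutions to bounded segments}\label{sec:bounded}

A one-sided bound on the drift controls a segment in terms of its two end points.

\begin{lemma}\label{lem:BA}
For a global solution $X$, condition \textnormal{(B)} implies condition \textnormal{(A)}.
\end{lemma}

\begin{proof}
For $t\leq\tau$ we have $\norm{X_t}\leq\sup_{[-\tau,\tau]}|X|<\infty$. For $t\geq\tau$, put
\[
\alpha_t=\sup_{u\in[t-\tau,t]}a(X_u)^+,\qquad
I_t=\sup_{t-\tau\leq u\leq v\leq t}\Big|\int_{(u,v]}b(X_{s-})\dd M(s)\Big|.
\]
Split $M$ as in \eqref{eq:LI} with $\delta=1$. The contribution of $M-J$ to $I_t$ is bounded in $L^2$ uniformly in $t$, by \eqref{eq:doob}. The contribution of $J$ is at most $\sup|b|$ times the total variation of $J$ on $(t-\tau,t]$, which is finite and has a law independent of $t$. So $(I_t)_{t\geq\tau}$ is bounded in probability. Integrating \eqref{eq:main} over $(u,t]$ and over $(t-\tau,u]$ gives
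\[
X(t)-\tau\alpha_t-I_t\leq X(u)\leq X(t-\tau)+\tau\alpha_t+I_t,\qquad u\in[t-\tau,t].
\]
This proves (A) if (B) holds with $a^+$. If it holds with $a^-$, apply the same argument to $-X$.
\end{proof}

\section{Tightness, invariant measures and stationary solutions}\label{sec:invariant}

\begin{definition}
A Borel probability measure $\nu$ on $E[-\tau,0]$ is \emph{invariant} for \eqref{eq:main} if, for every global solution $X$ such that $X_0$ has law $\nu$, all segments $X_t$ have law $\nu$. Such a solution is \emph{stationary}; in particular, the law of $X(t)$ does not depend on $t\geq0$.
\end{definition}

\begin{theorem}\label{thm:main}
In the setting of \S\ref{sec:setting}, let $X$ be a global solution of \eqref{eq:main} that satisfies \textnormal{(A)} or \textnormal{(B)}. Then $(X_t)_{t\geq\tau}$ is tight in $E[-\tau,0]$. If $E=C$, then the whole family $(X_t)_{t\geq0}$ is tight.

If, moreover, every initial process has a global solution, then \eqref{eq:main} has an invariant measure $\nu$, and thus a stationary solution. One can choose $\nu$ so that
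\begin{equation}\label{eq:closed}
\nu(K)\geq\inf_{t\geq\tau}\PP(X_t\in K)\quad\text{for every closed }K\subset E[-\tau,0].
\end{equation}
\end{theorem}

The proof rests on the following comparison of a stochastic integral with its integrator.

\begin{lemma}\label{lem:increments}
For every $\eps>0$ there is an $h>0$, depending only on $\eps$, $\tau$ and the law of $M$, with the following property. If $H$ is predictable and $|H|\leq1$, then, outside an event of probability at most $\eps$,
\[
\Big|\int_{(u,v]}H\dd M\Big|\leq|M(v)-M(u)|+\eps\qquad\text{for all }0\leq u\leq v\leq\tau\text{ with }v-u\leq h.
\]
\end{lemma}

\begin{proof}
Take $\delta\in(0,1]$ and $h=\tau/n$, and write $M(t)=ct+N(t)+J(t)$ as in \eqref{eq:LI}. Put $Z=\int_0^\cdot H\dd N$, and let $\osc(Z)$ be the supremum of $|Z(v)-Z(u)|$ over the pairs $u,v$ in the statement.

If $J$ jumps at most once in $(u,v]$, then $|\int_{(u,v]}H\dd J|\leq|J(v)-J(u)|$. Hence, unless two jumps of $J$ in $[0,\tau]$ lie within distance $h$ of each other, all these pairs satisfy
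\begin{equation}\label{eq:compare}
\Big|\int_{(u,v]}H\dd M\Big|\leq|M(v)-M(u)|+2|c|h+\osc(Z)+\osc(N).
\end{equation}
Now $\osc(Z)\leq3\max_{0\leq k<n}\sup_{0\leq s\leq h}|Z(kh+s)-Z(kh)|$. Take fourth powers, bound the maximum by the sum, and apply \eqref{eq:bdg} to each term. Since $\mathrm d[Z]\leq\mathrm d[N]$, estimate \eqref{eq:bracket} gives
\begin{equation}\label{eq:osc}
\EE\big[\osc(Z)^4\big]\leq81C_4\,n\,\EE\big[[N](h)^2\big]\leq81C_4\tau\lambda_1(\lambda_1h+\delta^2).
\end{equation}
The choice $H=1$ gives the same bound for $N$.

First fix $\delta$ with $81C_4\tau\lambda_1\delta^2<(\eps/3)^5$. Then take $h$ so small that the right-hand side of \eqref{eq:osc} is at most $(\eps/3)^5$, that $2|c|h\leq\eps/3$, and that the exceptional event for \eqref{eq:compare} has probability at most $\eps/3$. The last requirement can be met because $J$ has finitely many jumps in $[0,\tau]$. By Markov's inequality, each of $\osc(Z)$ and $\osc(N)$ exceeds $\eps/3$ with probability at most $\eps/3$. The lemma now follows from \eqref{eq:compare}.
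\end{proof}

For $t\geq\tau$, define the noise segment $\xi_t\in E[-\tau,0]$ by $\xi_t(\theta)=M(t+\theta)-M(t-\tau)$. Its law does not depend on $t$. Give $C([-\tau,0]\times\R)$ the metrisable topology of locally uniform convergence. For $g$ in this space and $w\in E[-\tau,0]$, define $g[w]\in E[-\tau,0]$ by
\[
g[w](\theta)=g(\theta,w(\theta)).
\]
For fixed $w$, the map $g\mapsto g[w]$ is norm continuous, because $w$ is bounded. The map $(g,w)\mapsto g[w]$ is jointly continuous into $E[-\tau,0]$. Indeed, if $g_n\to g$, and $w_n\circ\gamma_n\to w$ uniformly for time changes $\gamma_n\to\mathrm{Id}$, then $g_n[w_n]\circ\gamma_n=g_n(\gamma_n,w_n\circ\gamma_n)\to g[w]$ uniformly. (For $E=C$, take $\gamma_n=\mathrm{Id}$.)

\begin{proposition}\label{prop:rep}
Let $X$ be a global solution satisfying \textnormal{(A)}, and let $\eps>0$. There is a compact set $\GG\subset C([-\tau,0]\times\R)$ such that for each $t\geq\tau$, outside an event of probability at most $\eps$,
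\[
X_t\in\{g[\xi_t]:g\in\GG\}.
\]
\end{proposition}

\begin{proof}
By (A), there is an $R>0$ such that $\Omega_t=\{\norm{X_{t-\tau}}\vee\norm{X_t}\leq R\}$ has probability at least $1-\eps/2$ for all $t\geq\tau$. Let $\beta>0$ bound $|a|$ and $|b|$ on the ball of radius $R$, and let $H(s)$ be $b(X_{s-})/\beta$ truncated to $[-1,1]$. On $\Omega_t$ we have $|a(X_s)|\leq\beta$ and $b(X_{s-})=\beta H(s)$ for all $s\in(t-\tau,t]$.

For $k\geq1$, let $h_k$ be given by Lemma \ref{lem:increments} for $\eps_k=2^{-k-1}\eps$, and put
\[
m(r)=\beta r+\inf_{k\geq1}\big(\beta\eps_k+2Rr/h_k\big),\qquad r\geq0.
\]
This function is increasing and concave, with $m(0)=m(0+)=0$. Consequently
\[
d\big((u,x),(v,y)\big)=m(|u-v|)+\beta|x-y|
\]
is a continuous metric on $[-\tau,0]\times\R$. Let $\GG$ be the set of functions $g:[-\tau,0]\times\R\to[-R,R]$ that are $1$-Lipschitz for $d$. It is compact by the Arzel\`a--Ascoli theorem.

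Fix $t\geq\tau$, and apply Lemma \ref{lem:increments} on $[t-\tau,t]$ for every $k$. The exceptional events and $\Omega_t^c$ have total probability at most $\eps$. Outside them, by locality of the stochastic integral,
\[
|X_t(u)-X_t(v)|\leq\beta|u-v|+\beta|\xi_t(u)-\xi_t(v)|+\beta\eps_k\qquad\text{if }|u-v|\leq h_k,
\]
while $|X_t(u)-X_t(v)|\leq2R|u-v|/h_k$ if $|u-v|>h_k$. As this holds for every $k$,
\begin{equation}\label{eq:lip}
|X_t(u)-X_t(v)|\leq d\big((u,\xi_t(u)),(v,\xi_t(v))\big),\qquad u,v\in[-\tau,0].
\end{equation}
Thus $X_t$ is a $1$-Lipschitz function on the graph of $\xi_t$. We extend it by McShane's formula \cite{McS}:
\[
g(\theta,x)=R\wedge\inf_{u\in[-\tau,0]}\Big(X_t(u)+d\big((\theta,x),(u,\xi_t(u))\big)\Big).
\]
Then $g\in\GG$, and $g[\xi_t]=X_t$ by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:BA} we may assume (A). In Steps 1 and 2, let $\eps>0$ be arbitrary and take $\GG$ from Proposition \ref{prop:rep}.

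\emph{Step 1: tightness.} Choose a compact set $\Gamma\subset E[-\tau,0]$ with $\PP(\xi_\tau\in\Gamma)\geq1-\eps$. The set $\{g[w]:g\in\GG,\ w\in\Gamma\}$ is a continuous image of $\GG\times\Gamma$, hence compact. For every $t\geq\tau$, it contains $X_t$ with probability at least $1-2\eps$.

If $E=C$, also choose a compact $\Gamma'\subset C[-\tau,\tau]$ that contains $X|_{[-\tau,\tau]}$ with probability at least $1-\eps$. The compact set $\{\psi_t:\psi\in\Gamma',\ 0\leq t\leq\tau\}$ then takes care of $t\leq\tau$.

\emph{Step 2: if $f_n\in\CC$ and $f_n\downarrow0$ pointwise, then $\sup_{t\geq\tau}\EE f_n(X_t)\to0$.} For fixed $w$, the functions $g\mapsto f_n(g[w])$ are continuous on $\GG$ and decrease to zero. By Dini's theorem,
\[
F_n(w):=\max_{g\in\GG}f_n(g[w])\downarrow0.
\]
Each $F_n$ is Borel, being a supremum over a countable dense subset of $\GG$. Proposition \ref{prop:rep} gives
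\[
\sup_{t\geq\tau}\EE f_n(X_t)\leq\EE F_n(\xi_\tau)+\eps\sup f_1.
\]
Let $n\to\infty$, using dominated convergence, and then let $\eps\to0$.

\emph{Step 3: the invariant measure.} The segments $X_s(\omega)$ are jointly measurable in $(s,\omega)$, since their point evaluations are. Fix a Banach limit $\Lim$ and define
\[
\Lambda(f)=\Lim_{n\to\infty}\frac1n\int_\tau^{\tau+n}\EE f(X_s)\dd s,\qquad f\in\CC.
\]
This functional is linear and positive, $\Lambda(1)=1$, and $\Lambda(f_n)\to0$ whenever $f_n\downarrow0$, by Step 2. Theorem \ref{thm:daniell} yields a Borel probability measure $\nu$ with $\Lambda(f)=\int f\dd\nu$ for all $f\in\CC$.

Let $f\in\CC$ and $t\geq0$. By Proposition \ref{prop:markov}, $P_tf$ lies in $\CC$, and replacing $f$ by $P_tf$ shifts the interval of integration by $t$. This changes the $n$th average by at most $2t\sup|f|/n$. Therefore
\[
\int P_tf\dd\nu=\int f\dd\nu.
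\]
If $X'$ is a global solution and $X'_0$ has law $\nu$, then \eqref{eq:markov} with $s=0$ gives $\EE f(X'_t)=\int f\dd\nu$ for all $f\in\CC$. So $\nu$ is invariant, and a solution with initial law $\nu$ is stationary.

Finally, for a non-empty closed set $K$, the functions $f_k=(1-k\operatorname{dist}(\cdot,K))^+$ lie in $\CC$ and decrease to $\mathbf 1_K$; here the distance is taken in any metric for the topology of $E[-\tau,0]$. Since $\Lambda(f_k)\geq\inf_{t\geq\tau}\PP(X_t\in K)$, we obtain \eqref{eq:closed}.
\end{proof}

\begin{remark}
The construction of $\nu$ used global solutions for deterministic initial segments only. These also provide a global solution for any random $\Phi$, so one is free to enlarge $\mathcal F_0$, independently of $M$, if it carries no initial process with law $\nu$. Indeed, by Lemma \ref{lem:euler} and Fubini's theorem, $(Y^{n,\Phi})_n$ is Cauchy for locally uniform convergence in probability. A subsequence converges almost surely, locally uniformly, to some $X$. Along it, the integrands in \eqref{eq:euler} are locally bounded uniformly in $n$, and they converge pointwise to $a(X_{s-})$ and $b(X_{s-})$. Dominated convergence for stochastic integrals \cite[Thm.~IV.32]{Protter} shows that $X$ solves \eqref{eq:main}.
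\end{remark}

\appendix

\section{Standard facts on integrators and measures}\label{app:tools}

\paragraph{About the noise} Let $M$ have Gaussian variance $\sigma^2$ and L\'evy measure $\Pi$. For each $\delta>0$, the L\'evy--It\^o decomposition \cite[\S I.4]{Protter} reads
\begin{equation}\label{eq:LI}
M(t)=ct+N(t)+J(t).
\end{equation}
Here $c=c(\delta)$ is a constant, the compound Poisson process $J$ is the sum of the jumps of absolute size greater than $\delta$, and $N$ is a L\'evy martingale with jumps bounded by $\delta$. Put $\lambda_\delta=\sigma^2+\int_{|x|\leq\delta}x^2\,\Pi(\mathrm dx)<\infty$. The quadratic variation $[N](h)=\sigma^2h+\sum_{s\leq h}(\Delta N(s))^2$ has mean $\lambda_\delta h$ and variance $h\int_{|x|\leq\delta}x^4\,\Pi(\mathrm dx)$. Hence
\begin{equation}\label{eq:bracket}
\EE\big[[N](h)^2\big]\leq\lambda_\delta h\,(\lambda_\delta h+\delta^2).
\end{equation}
For bounded predictable $H$, Doob's inequality, the It\^o isometry and the Cauchy--Schwarz inequality give
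\begin{equation}\label{eq:doob}
\EE\sup_{s\leq t}\Big|\int_0^sH\dd(M-J)\Big|^2\leq(2c^2t+8\lambda_\delta)\,\EE\int_0^tH(s)^2\dd s.
\end{equation}
The Burkholder--Davis--Gundy inequality \cite[Thm.~IV.48]{Protter} provides a universal constant $C_4$ such that every c\`adl\`ag local martingale $Z$ with $Z(0)=0$ satisfies
\begin{equation}\label{eq:bdg}
\EE\sup_{s\leq h}|Z(s)|^4\leq C_4\,\EE\big[[Z](h)^2\big].
\end{equation}
Stochastic integrals are local: on the event that two adapted c\`agl\`ad integrands agree on an interval, their integrals over all its subintervals agree almost surely \cite[Thm.~II.18]{Protter}.

\paragraph{About the measures} Skorokhod convergence $w_n\to w$ means that $w_n\circ\gamma_n\to w$ and $\gamma_n\to\mathrm{Id}$ uniformly, for some increasing homeomorphisms $\gamma_n$ of $[-\tau,0]$. The spaces $C[-\tau,0]$ and $D[-\tau,0]$ are Polish, and their Borel $\sigma$-algebras are generated by the point evaluations. A single Borel probability measure on a Polish space is tight. For these facts, see \cite[\S\S1, 7, 12]{Bil}. A Banach limit is a positive, shift-invariant linear functional on the bounded real sequences that extends the ordinary limit; it exists by the Hahn--Banach theorem.

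\begin{theorem}[{Daniell--Stone, \cite[Thm.~7.8.1]{Bog}}]\label{thm:daniell}
Let $\CC$ be a vector lattice of real functions on a set, with $1\in\CC$. Let $\Lambda$ be a positive linear functional on $\CC$ such that $\Lambda(1)=1$ and $\Lambda(f_n)\to0$ whenever $f_n\downarrow0$ pointwise. Then there is a unique probability measure $\nu$ on the $\sigma$-algebra generated by $\CC$ such that $\Lambda(f)=\int f\dd\nu$ for all $f\in\CC$.
\end{theorem}

\section{Failure of the eventual Feller property}\label{app:example}

The proof of \cite[Thm.~C.1]{BGV} uses that $P_t$ preserves the bounded Skorokhod continuous functions for $t\geq\tau$. The following example, which is not needed above, shows that this does not follow from the standing hypotheses. Take $\tau=3$, $b=0$, $\chi(\theta)=(1-2|\theta+1|)^+$, and
\[
a(\ph)=\sup_{-3/2\leq\theta\leq-1/2}\chi(\theta)\min\big\{1,\,|\Delta\ph(\theta)|,\,|\Delta\ph(\theta-1)|\big\},
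\]
where $\Delta\ph(\theta)=\ph(\theta)-\ph(\theta-)$. This functional is bounded and $2$-Lipschitz for the supremum norm. It is Borel, since the jump times of $\ph$ can be enumerated by Borel functions of $\ph$. It is proper, since
\[
a(\psi_t)=\sup_{u\geq-3/2}\chi(u-t)\min\big\{1,\,|\Delta\psi(u)|,\,|\Delta\psi(u-1)|\big\}
\]
is Lipschitz in $t$. All solutions are global, and the zero solution satisfies both (A) and (B).

For $0\leq\eta<1$, let $\ph_\eta=\mathbf 1_{[-2-\eta,-1)}$. Then $\ph_\eta\to\ph_0$ in the Skorokhod topology as $\eta\downarrow0$. The solution starting from $\ph_\eta$ jumps only at $-2-\eta$ and $-1$. If $\eta>0$, its drift vanishes, so $X(t)=0$ for $t\geq0$. If $\eta=0$, its drift is $(1-2t)^+$, so $X(t)=1/4$ for $t\geq1/2$. Thus, for the bounded Skorokhod continuous function $f(\ph)=1\wedge|\ph(0)|$, the function $P_tf$ is discontinuous at $\ph_0$ for every $t\geq1/2$.

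\end{document}
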